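\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Negativity in the Calogero--Sutherland ground state]
{The logarithmic negativity of two arcs in the Calogero--Sutherland ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of the Calogero--Sutherland model is the square root of the
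probability density of the circular $\beta$ ensemble. We study the entanglement
between two arcs in this state, as measured by the logarithmic negativity.
Calabrese, Cardy and Tonni used a replica continuation to predict that, in a
critical system of central charge $c$, this quantity grows logarithmically with
coefficient $c/4$ for each point of contact. We prove their prediction, with
$c=1$, for every $\beta>0$. The error for $N$ particles is
$O((\log\log N)^3)$, uniformly over all pairs of disjoint arcs, whether adjacent,
separated or complementary. The proof bounds the trace norm of the partial
transpose directly, using Jack polynomial orthogonality for the upper bound and
a change of variables in the log-gas for the lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
For $\beta>0$, the probability density function (PDF) on the $N$-fold product of
the circle $\T=\R/2\pi\mathbb Z$ proportional to
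\begin{equation}\label{1.1}
\prod_{1\le j<k\le N}|e^{i\theta_k}-e^{i\theta_j}|^\beta
\end{equation}
defines the circular $\beta$ ensemble. Its positive square root $\Psi$ is the
bosonic ground state of the Calogero--Sutherland Hamiltonian
\[
-\sum_{j=1}^N\frac{\partial^2}{\partial\theta_j^2}
+\frac{\beta(\beta-2)}{8}\sum_{1\le j<k\le N}
\frac1{\sin^2((\theta_k-\theta_j)/2)},
\]
with the boundary condition at coincident points that $\Psi$ displays; see
\cite{Su71} and \cite[Ch.~11]{Fo10}. At $\beta=2$ this is the gas of impenetrable
bosons. For other $\beta$ it is a basic example of an interacting Luttinger
liquid, whose long distance behaviour is expected to be that of a conformal field
theory with central charge $c=1$.

Let $A$ and $B$ be disjoint open arcs, and let $G$ be the rest of the circle.
Write $\Gamma_A$ for the set of finite subsets $X$ of $A$, with the measure $dX$
equal to $dx_1\cdots dx_n/n!$ on sets of $n$ points. Then $L^2(\Gamma_A)$ is the
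Fock space of $A$, and the normalised ground state is a unit vector
$\Psi(X,Y,Z)$ in $L^2(\Gamma_A)\otimes L^2(\Gamma_B)\otimes L^2(\Gamma_G)$.
Tracing out $G$ leaves a state $\rho$ on $A\cup B$. Its partial transpose has
the kernel
\begin{equation}\label{1.2}
\rho^{T_B}(X,Y;X',Y')=\int_{\Gamma_G}\Psi(X,Y',Z)\Psi(X',Y,Z)\,dZ,
\end{equation}
and the logarithmic negativity \cite{ZHSL98,VW02,Pl05} is
\[
\mathcal E=\log\|\rho^{T_B}\|_1\ge0,
\]
where $\|\cdot\|_1$ is the trace norm. It is symmetric in $A$ and $B$. The
interest in $\mathcal E$ is that it still measures the entanglement between
$A$ and $B$ when $\rho$ is mixed, which the entropies of $A$ and $B$ do not.

Calabrese, Cardy and Tonni \cite{CCT12,CCT13} computed
$\operatorname{Tr}(\rho^{T_B})^n$ for even $n$ in conformal field theory and
continued the answer to $n=1$. For adjacent arcs of lengths $a$ and $b$ this led
them to predict
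\begin{equation}\label{1.3}
\mathcal E\sim\frac c4\log\Big(N\,\frac{\sin(a/2)\sin(b/2)}{\sin((a+b)/2)}\Big).
\end{equation}
For arcs separated by gaps of lengths $d_1$ and $d_2$ their prediction is
\begin{equation}\label{1.4}
\mathcal E\sim\frac c4\log\frac1{1-y}\quad(y\to1),\qquad
y=\frac{\sin(a/2)\sin(b/2)}{\sin((a+d_1)/2)\sin((a+d_2)/2)}.
\end{equation}

The derivation assumes both that the field theory describes the microscopic
state and that the continuation in $n$ is the correct one. Numerical studies
include \cite{MRPR09,WMB09,CCT13,CTT13}. Analytic work has relied on Gaussian
structure. For harmonic chains the partial transpose of a Gaussian state is
Gaussian \cite{AEPW02}. For free fermions it is a sum of two Gaussian operators
\cite{EZ15}, and a modified transpose that remains Gaussian is often used instead
\cite{SSR17}; see also \cite{Be23}. In the continuum, the negativity of two
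intervals has recently been calculated for the chiral current \cite{AHRT26}, the
massless scalar field \cite{PHJ26}, and the Dirac field and self-dual boson
\cite{Di26}. For the Calogero--Sutherland model, Katsura and Hatsuda \cite{KH07}
studied the entanglement between two sets of particles, rather than two regions.
We know of no earlier proof of (\ref{1.3}) or (\ref{1.4}) for a microscopic
ground state that does not reduce to free particles.

We will prove both formulas for the state $\Psi$ at every coupling. Label the
arcs so that $a\le b$, allow $d_1,d_2\ge0$, and with $\log_+=\max(\log,0)$ put
\[
\Lambda_i=\log_+\frac a{d_i+1/N}\quad(i=1,2),\qquad\Lambda=\Lambda_1+\Lambda_2.
\]

\begin{theorem}\label{T1}
For each $\beta>0$ there are constants $C$ and $N_0$ such that, for all
$N\ge N_0$ and all pairs of disjoint arcs,
\[
-C\log\log N\le\mathcal E-\frac\Lambda4\le C(\log\log N)^3.
\]
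\end{theorem}

Since $2\pi-d_i\ge2a$, the ratio $\sin((a+d_i)/2)/\sin(d_i/2)$ lies between two
constant multiples of $1+a/d_i$. By Ptolemy's theorem the product of the two
ratios is $1/(1-y)$. When $d_1=0$ the second ratio equals
$\sin(b/2)/\sin((a+b)/2)$. Theorem \ref{T1} therefore contains the following.

\begin{corollary}
Let $a\ge1/N$. Up to an error $O((\log\log N)^3)$, the negativity $\mathcal E$
equals
\begin{enumerate}
\item[(i)] the right-hand side of (\ref{1.3}) with $c=1$, if $d_1=0$ and
$d_2\ge1/N$;
\item[(ii)] $\frac14\log(1/(1-y))$, if $d_1,d_2\ge1/N$;
\item[(iii)] $\frac12\log(N\sin(a/2))$, if $d_1=d_2=0$.
\end{enumerate}
\end{corollary}

In case (iii) the state $\rho$ is pure, and $\mathcal E$ is the R\'enyi
entanglement entropy of index $1/2$.

Section \ref{S2} introduces a conformal coordinate in which $A$ and $B$ face each
other across a strip, over a length of about $\Lambda$. It also gives the
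estimates for the ensemble (\ref{1.1}) that we need. The upper bound is
Proposition \ref{P3.3}. It comes from writing the interaction between $A$ and $B$
as an inner product, which bounds the trace norm by the exponential moment of a
quadratic statistic. The lower bound is Proposition \ref{P4.4}. For it we couple
each arc to an auxiliary register that displaces the particles. The registers are
then in a nearly Gaussian state, which we test against a swap operator. In
Section \ref{S5} we compare the two calculations and say what remains open.

\section{Estimates for the circular $\beta$ ensemble}\label{S2}
From now on $c$ and $C$ denote positive constants depending only on $\beta$, and
$N$ is large. We set
\[
\ell=\log N,\qquad\varepsilon=\ell^{-200}.
\]

\subsection{A conformal coordinate}
Let $G_i$ be the closed gap of length $d_i$. Put $e_i=\frac12\min(d_i,a)$ and
$2\gamma=a+e_1+e_2$, so that $a\le2\gamma\le\min(2a,\pi)$. Choose the angular
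coordinate so that $A=(e_1,e_1+a)$ and $G_1$ ends at $e_1$. We call the points
$0\in G_1$ and $2\gamma\in G_2$ the poles. They divide $\T$ into arcs
$I_+\supset A$ and $I_-\supset B$. Define
\[
u(\theta)=\frac{\sin(\theta/2)}{\sin(\gamma-\theta/2)},\qquad\sigma=\log|u|.
\]
Then $u$ is a M\"obius function of $e^{i\theta}$ with sign $\pm$ on $I_\pm$. The
function $\sigma$ maps each of $I_\pm$ monotonically onto $\R$, and
\begin{equation}\label{2.1}
\sigma'(\theta)=\frac12\cot\frac\theta2+\frac12\cot\Big(\gamma-\frac\theta2\Big)
=\frac{\cos\gamma\pm\cosh\sigma}{\sin\gamma}\qquad(\theta\in I_\pm).
\end{equation}
Integrating (\ref{2.1}) shows that for $r\ge1$
\begin{equation}\label{2.2}
\begin{gathered}
\{\sigma\le-r\}\text{ and }\{\sigma\ge r\}\text{ are arcs about }0
\text{ and }2\gamma\text{ respectively,}\\
\text{extending on each side to a distance between }cae^{-r}
\text{ and }Cae^{-r}.
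\end{gathered}
\end{equation}
The gap $G_i$ lies within $d_i$ of its own pole and at distance at least $a$ from
the other. The arc $A$ lies at distances $e_1,e_2$ from the poles, and its
closure contains $\gamma$. Hence
\begin{gather}
\sigma\le-\Lambda_1+C\ \text{ on }G_1,\qquad
\sigma\ge\Lambda_2-C\ \text{ on }G_2,\label{2.3}\\
0\in\overline{\sigma(A)}\subset[-\log_+(a/d_1)-C,\ \log_+(a/d_2)+C].\label{2.4}
\end{gather}
The main contribution to $\mathcal E$ will come from the interval, possibly
empty,
\[
J=(-\Lambda_1+200\log\ell,\ \Lambda_2-200\log\ell).
\]
It satisfies
\begin{equation}\label{2.5}
\sigma^{-1}(J)\subset A\cup B,\qquad e^{|s|}\le\varepsilon Na\ \ (s\in J),\qquad
\Lambda-400\log\ell\le|J|\le\Lambda\le C\ell.
\end{equation}

For a real function $f$ on $\T$ with Fourier coefficients $\hat f_k$, let
\[
\|f\|_*^2=\sum_{k\in\mathbb Z}|k||\hat f_k|^2
=\frac1{4\pi^2}\iint\frac{(f(\theta)-f(\phi))^2}{|e^{i\theta}-e^{i\phi}|^2}
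\,d\theta\,d\phi.
\]
This is $1/2\pi$ times the Dirichlet integral of the harmonic extension of $f$.
The map $\log u$ takes the disk to a strip of width $\pi$, where that integral is
computed by Fourier transform. Thus if $f=g_+(\sigma)\pm g_-(\sigma)$ on $I_\pm$,
then
\begin{equation}\label{2.6}
\|f\|_*^2=q_+(g_+)+q_-(g_-),\qquad
q_\pm(g)=\frac1{2\pi^2}\int_\R\omega\Big(\tanh\frac{\pi\omega}2\Big)^{\pm1}
|\hat g(\omega)|^2\,d\omega.
\end{equation}
Here $\hat g(\omega)=\int g(x)e^{-i\omega x}dx$, read as
$\widehat{g'}(\omega)/i\omega$ when $g=g_+$ has nonzero limits at infinity.
We will also use
\begin{equation}\label{2.7}
\frac1\pi\int_0^\infty\log\coth\frac{\pi\omega}2\,d\omega=\frac14.
\end{equation}

\subsection{Linear statistics --- a Jack polynomial bound}
For a configuration $\Theta=\{\theta_1,\dots,\theta_N\}$ define the centred
linear statistic and the discrepancy by
\[
S(f)=\sum_{j=1}^Nf(\theta_j)-N\hat f_0,\qquad
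\D=\sup_{\text{arcs }I}|S(\mathbf 1_I)|.
\]
Integration by parts gives $|S(f)|\le\D\,\TV(f)$, where $\TV$ is total variation.
Let $K=\lfloor N/2\ell\rfloor$, and let $\tilde f$ be the Fej\'er mean of $f$,
with Fourier coefficients $(1-|k|/K)_+\hat f_k$.

\begin{proposition}\label{P2.1}
In the ensemble (\ref{1.1}), for real $f$ and for $D\ge\ell^2$,
\begin{equation}\label{2.8}
\E\,e^{S(\tilde f)}\le e^{\|f\|_*^2/\beta},\qquad
\Pr(\D\ge D)\le e^{-cD^2/\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=2/\beta$. Give the symmetric functions the scalar product in which
the power sums $p_\mu$ are orthogonal, with squared norm
$\prod_k(\alpha k)^{m_k}m_k!$ when $\mu$ has $m_k$ parts equal to $k$. The Jack
polynomials are orthogonal for this scalar product. Evaluated at the
$e^{i\theta_j}$, they are also orthogonal for the PDF (\ref{1.1}). The ratio of
the second squared norm to the first is
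\[
\mathcal N_\mu=\prod_{(i,j)\in\mu}\Big(1+\frac{1-\alpha}{N-i+j\alpha}\Big)
\]
if $\mu$ has at most $N$ parts, and zero otherwise; see \cite[\S VI.10]{Ma95} or
\cite[Lemma 4.2]{JM15}. Since $\mu_i$ decreases with $i$, Chebyshev's sum
inequality gives
\[
\log\mathcal N_\mu\le\sum_{i=1}^N\frac{\mu_i}{N-i+\alpha}
\le\frac{|\mu|}N\sum_{i=1}^N\frac1{N-i+\alpha}\le\frac{|\mu|}K.
\]
For a real trigonometric polynomial $f$ we have
$e^{S(f)}=|\exp\sum_{k\ge1}\hat f_kp_k|^2$. Comparing the two norms in each
degree shows
\begin{equation}\label{2.9}
\log\E\,e^{S(f)}\le\alpha\sum_{k\ge1}ke^{k/K}|\hat f_k|^2.
\end{equation}
The first claim follows, because $(1-x)^2e^x\le1$ on $[0,1]$.

For an arc $I$, Selberg's polynomials $f_-\le\mathbf 1_I\le f_+$ have degree at
most $K$, and their means differ from that of $\mathbf 1_I$ by $1/(K+1)$
\cite[Ch.~1]{Mo94}. Their $k$-th Fourier coefficients are therefore at most
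$2/|k|$ in modulus, and $\pm S(\mathbf 1_I)\le\pm S(f_\pm)+2\ell$. By
(\ref{2.9}), $\E\,e^{tS(f_\pm)}\le e^{C\ell t^2}$ for real $t$. So
$\Pr(|S(\mathbf 1_I)|\ge D/2)\le2e^{-cD^2/\ell}$. The supremum defining $\D$
changes by at most $2$ if we keep only the $N^2$ arcs with endpoints in
$(2\pi/N)\mathbb Z$. A union bound completes the proof.
\end{proof}

\begin{remark}
The use of Jack polynomials for such bounds is due to Jiang and Matsumoto
\cite{JM15}. For $\beta\le2$ Gorbunov \cite{Go25} obtained a subgaussian bound in
this way with no smoothing. Tail bounds for the discrepancy were proved by
Lambert \cite{La21}.
\end{remark}

\subsection{A quadratic statistic}
Define
\[
F(x)=\exp(-e^x),\qquad f_s(\theta)=F(\sigma(\theta)-s),\qquad
Q=\frac\beta2\int_JS(\tilde f_s)^2\,ds.
\]
We have $\TV(f_s)=2$. The functions $F'(x)$ and $e^{\pm x}F'(x)$ are bounded and
of bounded variation. So (\ref{2.1}) and (\ref{2.5}) give
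\begin{equation}\label{2.10}
\sup|f_s'|+\TV(f_s')\le C\varepsilon N\qquad(s\in J).
\end{equation}
The first absolute moment of the Fej\'er kernel is $O(K^{-1}\log K)$, and hence
$\TV(f_s-\tilde f_s)\le C\varepsilon\ell^2$. It follows that
\begin{equation}\label{2.11}
\frac\beta2\int_JS(f_s)^2\,ds\le Q+1\qquad\text{when }\D\le\ell^3.
\end{equation}

\begin{proposition}\label{P2.3}
We have $\E\,e^Q\le e^{|J|/4}$.
\end{proposition}

\begin{proof}
Since $|\widehat{F'}(\omega)|^2=|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$,
formula (\ref{2.6}) gives
\[
W(s,t):=2\langle f_s,f_t\rangle_*
=\frac1{2\pi}\int_\R\frac{e^{i\omega(s-t)}}{\cosh^2(\pi\omega/2)}\,d\omega.
\]
This is the kernel of a positive trace class operator $W$ on $L^2(J)$, with
eigenvalues $w_j<1$. Let $\xi$ be an independent white noise on $J$, and put
$f=\sqrt\beta\int_Jf_s\,\xi(ds)$. Then $e^Q=\E_\xi\,e^{S(\tilde f)}$, and
(\ref{2.8}) gives
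\[
\E\,e^Q\le\E_\xi\,e^{\|f\|_*^2/\beta}=\prod_j(1-w_j)^{-1/2}.
\]
We bound the product by Berezin's argument \cite{Be72}. Let $\{\varphi_j\}$ be an
orthonormal eigenbasis. Then $w_j$ is the mean of $1/\cosh^2(\pi\omega/2)$ under
the probability measure $|\hat\varphi_j|^2d\omega/2\pi$. By Jensen's inequality,
\[
-\frac12\log(1-w_j)\le\frac1{2\pi}\int_\R|\hat\varphi_j(\omega)|^2
\log\coth\frac{\pi|\omega|}2\,d\omega.
\]
Now sum over $j$, using $\sum_j|\hat\varphi_j(\omega)|^2=|J|$ and (\ref{2.7}).
\end{proof}

We also need to know that particles rarely come very close to a given point,
even under the weight $e^Q$.

\begin{proposition}\label{P2.4}
Let $p\in\T$, $D\ge\ell^2$, $k\ge1$ and $T\ge0$. Let $\Omega$ be the event that
$\D\le D$ and at least $k$ particles lie within $e^{-T}/(ND^2)$ of $p$. Then
$\Pr(\Omega)\le Ce^{-T-ck^2}$. If $D\le\ell^3$, then also
$\E[e^Q\mathbf 1_\Omega]\le Ce^{-T-ck^2}\,\E\,e^Q$.
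\end{proposition}

\begin{proof}
Put $r=1/(ND^2)$ and measure angles from $p$. Consider the homeomorphism of $\T$
that is the identity outside $[-1/N,1/N]$, maps $[-re^{-T},re^{-T}]$ linearly
onto $[-2r,2r]$, and is linear on the two remaining intervals. Its slope is at
least $1-2D^{-2}$, and it moves no point by more than $2r$. Apply it to every
particle of a configuration in $\Omega$.

At most $D+1$ particles move, so the Jacobian is at least $ce^T$. The chord
between two particles at distance $d$ is multiplied by at least
$1-4D^{-2}\min(1,1/(Nd))$. For a given particle, the sum of $\min(1,1/(Nd))$ over
the others is at most $C\ell+2\D\le CD$. So the chords that shrink reduce
(\ref{1.1}) by a bounded factor. Each chord between two of the $k$ innermost
particles is multiplied by at least $3/2$. The PDF times the Jacobian thus gains
a factor of at least $ce^{T+ck^2}$, and the first claim follows by change of
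variables.

By (\ref{2.10}) each $S(\tilde f_s)$ changes by at most $C\varepsilon$. So $Q$
changes by at most $C\varepsilon\ell D$, which gives the second claim.
\end{proof}

\section{The upper bound}\label{S3}
\subsection{Factorising the interaction}
For a function $\psi(X,Y,Z)$, let $\psi_Z$ be the operator from $L^2(\Gamma_B)$
to $L^2(\Gamma_A)$ with kernel $\psi(\cdot,\cdot,Z)$. Introduce the norm
\[
\tn\psi=\Big(\int\|\psi_Z\|_1^2\,dZ\Big)^{1/2}.
\]
For fixed $Z$ the integrand of (\ref{1.2}) is the kernel of
$\Psi_Z\otimes\Psi_Z^*$ composed with the exchange of tensor factors. Hence, as
in \cite{VW02},
\begin{equation}\label{3.1}
\|\rho^{T_B}\|_1\le\tn\Psi^2.
\end{equation}

For a finite set $X$ put $\phi_X(s)=\sum_{x\in X}f_s(x)$. Define the weight
\[
w(s)=e^{-\dist(s,\sigma(A))/2},
\]
which equals $1$ on $J$. Let $U$ be $\R$ or $\R\setminus J$. We call a Borel
subset of $\Gamma_A$ a $U$-cell if any two members $X,X'$ have the same
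cardinality and satisfy $\|(\phi_X-\phi_{X'})/w\|_{L^2(U)}\le1$. We define
$U$-cells in $\Gamma_B$ in the same way, with $w$ in place of $1/w$.

\begin{proposition}\label{P3.1}
Let $\Pi$ be the product of a $U$-cell in $\Gamma_A$, a $U$-cell in $\Gamma_B$
and a Borel subset of $\Gamma_G$. Then
\[
\tn{\Psi\mathbf 1_\Pi}^2\le e^{2\beta}\,
\E\Big[\mathbf 1_\Pi\exp\Big(\frac\beta2\int_{\R\setminus U}S(f_s)^2ds\Big)\Big].
\]
\end{proposition}

\begin{proof}
Consider a real kernel of the form
\begin{equation}\label{3.2}
\psi(X,Y)=p(X)q(Y)e^{-\langle\xi(X),\eta(Y)\rangle},
\end{equation}
where $\xi$ and $\eta$ take values in real $L^2(\R)$. The exponential vectors
$\mathbf e(\xi)=\bigoplus_n\xi^{\otimes n}/\sqrt{n!}$ satisfy
$\langle\mathbf e(\xi),\mathbf e(-\eta)\rangle=e^{-\langle\xi,\eta\rangle}$.
This writes $\psi$ as a product of two operators. The trace norm of a product is
at most the product of the Hilbert--Schmidt norms, so
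\begin{equation}\label{3.3}
\|\psi\|_1^2\le\int p^2e^{\|\xi\|^2}dX\int q^2e^{\|\eta\|^2}dY
=\iint\psi^2e^{\|\xi+\eta\|^2}\,dX\,dY.
\end{equation}

For $x\in A$ and $y\in B$, the chord $|e^{ix}-e^{iy}|$ equals $|u(x)|+|u(y)|$
times a function of $x$ and a function of $y$. We have $f_s=e^{-t|u|}$ with
$t=e^{-s}$, and Frullani's integral gives, for positive $u,u_0,v,v_0$,
\[
\int_0^\infty(e^{-tu}-e^{-tu_0})(e^{-tv}-e^{-tv_0})\frac{dt}t
=-\log\frac{(u+v)(u_0+v_0)}{(u+v_0)(u_0+v)}.
\]
Fix $X_0$ and $Y_0$ in the two cells. It follows that, for each $Z$, the kernel
$(\Psi\mathbf 1_\Pi)_Z$ has the form (\ref{3.2}) with
\[
\xi=\sqrt{\beta/2}\,(\phi_X-\phi_{X_0})/w,\qquad
\eta=\sqrt{\beta/2}\,w\,(\phi_Y-\phi_{Y_0}).
\]
Adding to $\xi$ a vector that depends only on $Z$ changes nothing but $q$. By
such an addition, supported on $\R\setminus U$, we arrange that
$\xi+\eta=\sqrt{\beta/2}\,S(f_s)$ there. On $U$ we have
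$\|\xi+\eta\|^2_{L^2(U)}\le2\beta$. Now integrate (\ref{3.3}) over $Z$.
\end{proof}

\subsection{Counting cells}
Fix $D\ge\ell^2$. Let $\Gamma_A(D)$ consist of those $X\in\Gamma_A$ for which
$|\#(X\cap I)-N|I|/2\pi|\le D$ for every arc $I\subset A$. Define $\Gamma_B(D)$
and $\Gamma_G(D)$ likewise, and let $\Pi(D)$ be the product of the three sets.
For configurations of $N$ points,
\begin{equation}\label{3.4}
\{\D\le D\}\subset\Pi(D)\subset\{\D\le5D\}.
\end{equation}
Put $L=\log_+(Na)+3\log D$. Call a particle $x$ deep if $|\sigma(x)|>L$, and call
$|\sigma(x)|-L$ its depth. A configuration in $A$ or $B$ has type $(k,T)$ if it
has $k$ deep particles and the greatest depth, rounded up to an integer, is $T$.
If $k=0$ we set $T=0$.

\begin{proposition}\label{P3.2}
The configurations of type $(k,T)$ in $\Gamma_A(D)$, or in $\Gamma_B(D)$, can be
partitioned into at most $M\nu_{k,T}$ $U$-cells, where
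\[
\nu_{k,T}=(C(k+1)(T+1))^k,\qquad
\log M=\begin{cases}C\log^3D,&U=\R\setminus J,\\ C\ell\log^3D,&U=\R.\end{cases}
\]
\end{proposition}

\begin{proof}
Write $w^{\mp1}$ for $1/w$ in the case of $A$, and for $w$ in the case of $B$.
First fix the cardinality, which takes at most $2D+1$ values. We will use
\begin{equation}\label{3.5}
|F'(x+iy)|\le Ce^{-|x|}\qquad(|y|\le1).
\end{equation}

We have $w\le1$, and $1/w(s)\le e^{|s-x|/2}$ for $x\in\sigma(A)$. By (\ref{3.5}),
changing the $\sigma$-coordinate of one particle by $\delta$ therefore changes
$\phi_Xw^{\mp1}$ by at most $C|\delta|$ in $L^2(\R)$. Record the
$\sigma$-coordinates of the deep particles to precision $c/k$. There are at most
$\nu_{k,T}$ records, and each determines the contribution of the deep particles
to within $1/2$.

Next fix a reference configuration of the same type and cardinality. Let
$\chi(s)$ be the contribution to $\phi_X(s)$ of the particles that are not deep,
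minus the same quantity for the reference. Integration by parts gives
\[
\chi(s)=-\int n(x)F'(x-s)\,dx,
\]
where $n$ is a difference of counting functions. We have $|n|\le2D$, and $n$ is
supported in $[-L,L]$. In the case of $A$ it is supported in the nonempty
interval $H=\overline{\sigma(A)}\cap[-L,L]$. By (\ref{3.5}), $\chi$ is analytic
and bounded by $CD$ for $|\operatorname{Im}s|\le1$. The distance from a real $s$
to $H$ is the larger of its distances to $\sigma(A)$ and to $[-L,L]$. So in both
cases
\[
|\chi(s)|\,w(s)^{\mp1}\le CDe^{-\dist(s,H)/2}.
\]
The set where $\dist(s,H)\ge3\log D$ thus contributes $O(1/D)$ to the squared
norm.

By (\ref{2.4}), $H\subset[-\Lambda_1-C\log D,\Lambda_2+C\log D]$. The rest of $U$
is therefore covered by $C\log D$ unit intervals if $U=\R\setminus J$, and by
$C(\ell+\log D)$ unit intervals if $U=\R$. We may take $w^{\mp1}\le CD^{3/2}$ on
all of them. For each interval, record the first $C\log D$ Taylor coefficients of
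$\chi$ at the midpoint to precision $D^{-3}$. By Cauchy's estimate all the
coefficients are at most $CD$. So there are at most $\exp(C\log^2D)$ records per
interval, and each determines $\chi$ on that interval to within $CD^{-3}$.
Together these records determine $\chi w^{\mp1}$ to within $o(1)$ in $L^2(U)$.
The configurations sharing all their records form a $U$-cell.
\end{proof}

The last step is the standard entropy estimate for bounded analytic functions
\cite{KT59}.

\subsection{Summing over cells}
\begin{proposition}\label{P3.3}
We have $\mathcal E\le2\log\tn\Psi\le\Lambda/4+C\log^3\ell$.
\end{proposition}

\begin{proof}
Let $D_j=2^j\ell^2$ and $\Pi_j=\Pi(D_j)$. Then
\begin{equation}\label{3.6}
\tn\Psi\le\tn{\Psi\mathbf 1_{\Pi_0}}
+\sum_{j\ge1}\tn{\Psi\mathbf 1_{\Pi_j\setminus\Pi_{j-1}}}.
\end{equation}
In the $j$-th term we define types using $D=D_j$. For $\tau=(k,T,k',T')$, let
$\Omega_{j,\tau}$ be the part of $\Pi_j$ on which $X$ has type $(k,T)$ and $Y$
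has type $(k',T')$. By (\ref{2.2}), a particle of depth at least $t$ lies within
$e^{-t}/(N(5D)^2)$ of a pole. If $k\ge1$, then at least $k/2$ deep particles of
$X$ lie near the same pole, and one particle has depth at least $T-1$. The same
holds for $Y$. Apply Proposition \ref{P2.4}, with $5D$ in place of $D$, to each
of these four facts, and take the geometric mean of the bounds. This gives
\[
\Pr(\Omega_{j,\tau})\le C\pi_\tau,\qquad
\E[e^Q\mathbf 1_{\Omega_{0,\tau}}]\le C\pi_\tau\,\E\,e^Q,\qquad
\pi_\tau=e^{-c(k^2+k'^2+T+T')}.
\]
Write $\nu_\tau=\nu_{k,T}\nu_{k',T'}$. Since
$\sum_T(T+1)^ke^{-cT}\le(C(k+1))^{k+1}$, we have
$\sum_\tau\nu_\tau\pi_\tau^{1/4}\le C$.

For the first term of (\ref{3.6}) take $U=\R\setminus J$. Propositions
\ref{P3.1} and \ref{P3.2}, together with (\ref{2.11}) and Proposition
\ref{P2.3}, give
\[
\tn{\Psi\mathbf 1_{\Pi_0}}\le CM^2\sum_\tau\nu_\tau(\pi_\tau\,\E\,e^Q)^{1/2}
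\le e^{|J|/8+C\log^3\ell}.
\]
For $j\ge1$ take $U=\R$. The set $\Pi_j\setminus\Pi_{j-1}$ is a disjoint union of
three product sets. By (\ref{2.8}) and (\ref{3.4}) its probability is at most
$e^{-cD_j^2/\ell}$. A Borel subset of a cell is a cell, so the same two
propositions give
\[
\tn{\Psi\mathbf 1_{\Pi_j\setminus\Pi_{j-1}}}
\le CM^2\sum_\tau\nu_\tau\big(\pi_\tau e^{-cD_j^2/\ell}\big)^{1/4}
\le\exp(C\ell\log^3D_j-cD_j^2/\ell).
\]
These terms sum to at most $1$. The result follows from (\ref{3.1}) and
(\ref{2.5}).
\end{proof}

\section{The lower bound}\label{S4}
Since $\mathcal E\ge0$, by (\ref{2.5}) we may assume that $|J|\ge10$.

\subsection{A Gaussian calculation}
Let $m=\lceil\ell^2\rceil$ and $\omega_j=\pi j/|J|$. Let $\V$ be the real span of
the functions $\sin(\omega_j(x-\inf J))$ on $J$, $1\le j\le m$, extended by zero.
Give $\V$ the $L^2$ norm $|\cdot|$ and the associated Lebesgue measure. For
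$g\in\V$,
\begin{equation}\label{4.1}
\sup|g|\le C\ell|g|,\qquad\sup|g'|\le C\ell^3|g|,\qquad
c\ell^{-2}|g|^2\le q_\pm(g)\le C\ell^2|g|^2.
\end{equation}
The upper bounds follow from Cauchy--Schwarz and $\omega_m\le\ell^2$. For the
lower bound, note that $|\hat g|^2\le|J||g|^2$. So at least half of
$\int|\hat g|^2$ comes from $|\omega|\ge1/|J|$.

\begin{proposition}\label{P4.1}
Regard $q_\pm$ as quadratic forms on $\V$, and put
$\mathcal R=(\det q_-/\det q_+)^{1/2}$. Then
$\log\mathcal R\ge|J|/4-C\log\ell$.
\end{proposition}

\begin{proof}
With $x=\omega^2$ we have
\[
\omega\tanh\frac{\pi\omega}2=\frac4\pi\sum_{n=1,3,\dots}\frac x{x+n^2},\qquad
\omega\coth\frac{\pi\omega}2-\omega\tanh\frac{\pi\omega}2
=\frac2\pi\prod_{n\ge1}\Big(1+\frac x{n^2}\Big)^{-1}.
\]
The first function of $x$ is increasing and concave. The second is decreasing and
convex. Put $t_j=\tanh^2(\pi\omega_j/2)<1$. Then
\[
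\omega\tanh(\pi\omega/2)-t_j\,\omega\coth(\pi\omega/2)
\]
is an increasing concave function of $x$ that vanishes at $x=\omega_j^2$. If $g$
lies in the span of the first $j$ sines, then $|g'|\le\omega_j|g|$. The mean of
$x$ under the weight $|\hat g|^2$ is then at most $\omega_j^2$, and Jensen's
inequality gives $q_+(g)\le t_jq_-(g)$. By the min-max principle, the $j$-th
smallest eigenvalue of $q_+$ relative to $q_-$ is at most $t_j$. Hence
\[
\log\mathcal R\ge\sum_{j=1}^m\log\coth\frac{\pi\omega_j}2
\ge\frac{|J|}\pi\int_{\omega_1}^{\omega_m}\log\coth\frac{\pi\omega}2\,d\omega.
\]
Now use (\ref{2.7}), with $\omega_1=\pi/|J|$ and $\omega_m\ge c\ell$.
\end{proof}

\subsection{Displacing the particles}
We use the change of variables that underlies the loop equations and Johansson's
central limit theorem \cite{Jo88,Jo98}; see also \cite{La21}. For
$z=(g,h)\in\V\oplus\V$ with $|z|\le2\ell^{10}$, set
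\[
v_z=\begin{cases}g(\sigma)&\text{on }I_+,\\ h(\sigma)&\text{on }I_-,\end{cases}
\qquad T_z(\theta)=\theta+\frac{v_z(\theta)}N.
\]
Let $r(\theta)$ be the distance from $\theta$ to the nearer pole. From
(\ref{2.1}), (\ref{2.2}), (\ref{2.5}) and (\ref{4.1}),
\begin{equation}\label{4.2}
|v_z|\le C\ell^{11},\qquad|v_z'|\le\frac{C\ell^{13}}r,\qquad
r\ge\frac c{\varepsilon N}\ \text{ on the support of }v_z.
\end{equation}
So $T_z$ is a piecewise smooth homeomorphism with
$T_z'=1+O(\ell^{13}\varepsilon)$. It preserves $A$ and $B$ and fixes $G$
pointwise. Its restriction to $A$ depends only on $g$, and its restriction to $B$
only on $h$. For a configuration $\Theta=X\cup Y\cup Z$ put
\[
\Phi_\Theta(z)=\Psi(T_z\Theta)\prod_{\theta\in\Theta}T_z'(\theta)^{1/2},
\qquad\text{so that}\qquad\int\Phi_\Theta(z)^2\,d\Theta=1.
\]
We ignore the null set on which a particle sits at an endpoint of
$\sigma^{-1}(J)$.

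The next result says that $\Phi_\Theta$ is nearly Gaussian, with a centre that
can be found without knowing the positions of the particles in $G$.

\begin{proposition}\label{P4.2}
For each integer $n_1$ there is a function $z_0(X,Y)\in\V\oplus\V$, continuous
almost everywhere, with the following property. If $\Theta$ has $N$ points, of
which $n_1$ lie in $G_1$, and $\D(\Theta)\le\ell^{12}$, then for some
$\lambda(\Theta)>0$
\begin{equation}\label{4.3}
\Phi_\Theta(z)=\lambda(\Theta)\exp\Big(-\frac\beta8\|v_{z-z_0}\|_*^2+O(1)\Big)
\qquad(|z|\le2\ell^{10}).
\end{equation}
Here $v_z$ is extended linearly to all $z$, and the $O(1)$ term is uniform.
\end{proposition}

\begin{proof}
Write $v=v_z$. Let
$\kappa(\theta,\phi)=|v(\theta)-v(\phi)|/|e^{i\theta}-e^{i\phi}|$, with
$\kappa=0$ on the diagonal. Expanding each factor of $\Phi_\Theta$ to second
order gives
\begin{equation}\label{4.4}
2\log\frac{\Phi_\Theta(z)}{\Psi(\Theta)}
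=b_\Theta(z)-\frac\beta4\big(1+O(\ell^{13}\varepsilon)\big)\Sigma
+O\Big(\frac1{N^2}\sum_jv'(\theta_j)^2\Big),
\end{equation}
where
\[
b_\Theta(z)=\frac1N\sum_jv'(\theta_j)
+\frac\beta{2N}\sum_{j\ne k}v(\theta_j)\cot\frac{\theta_j-\theta_k}2,\qquad
\Sigma=\frac1{N^2}\sum_{j,k}\kappa(\theta_j,\theta_k)^2.
\]

We first treat the quadratic terms. Order the particles in $[0,2\pi)$, and put
$\theta^*=\theta_j$ for $2\pi(j-1)/N<\theta\le2\pi j/N$. Then
$|\theta^*-\theta|\le\delta:=C\ell^{12}/N$, and
\[
\Sigma=\frac1{4\pi^2}\iint\kappa(\theta^*,\phi^*)^2\,d\theta\,d\phi.
\]
Let $\varrho=\ell^{100}/N$, and let $\mu(\theta)$ be the supremum of $|v'|$
within distance $3\varrho$ of $\theta$. Since $\varrho=o(1/(\varepsilon N))$,
(\ref{4.2}) gives $\int\mu^2\le C\ell^{26}\varepsilon N$. In particular the last
term of (\ref{4.4}) is $O(N^{-1}\int\mu^2)=o(1)$. With $d=\dist(\theta,\phi)$,
\[
|\kappa(\theta^*,\phi^*)-\kappa(\theta,\phi)|\le
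\begin{cases}C\mu(\theta),&d\le\varrho,\\
C(\delta/d)\big(\kappa(\theta,\phi)+\mu(\theta)+\mu(\phi)\big),&d>\varrho.
\end{cases}
\]
By (\ref{2.6}) and (\ref{4.1}), $\|v\|_*\le C\ell^{11}$. The triangle inequality
in $L^2(\T^2)$ therefore gives
\[
\big(\Sigma^{1/2}-\|v\|_*\big)^2
\le C\varrho\int\mu^2+C(\delta/\varrho)^2\|v\|_*^2\le C\ell^{-74}.
\]
So the right-hand side of (\ref{4.4}) equals
$b_\Theta(z)-\frac\beta4\|v\|_*^2+o(1)$.

It remains to remove the dependence of the linear form $b_\Theta$ on $Z$. Let
$Z_0\in\Gamma_G(\ell^{12})$ have as many points as $Z$ in each gap, and put
$\Theta_0=X\cup Y\cup Z_0$. Integration by parts over each gap gives
\[
|b_\Theta(z)-b_{\Theta_0}(z)|\le\frac{C\ell^{12}}N\sum_j|v(\theta_j)|
\int_G\frac{d\phi}{|e^{i\theta_j}-e^{i\phi}|^2}.
\]
Let $J'$ be $J$ enlarged by $1$ at both ends. On $\sigma^{-1}(J')$ we have
$|\sigma'|\le C\varepsilon N$. So $\sigma^{-1}(J')$ contains all points within
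$c/(\varepsilon N)$ of the support of $v$, and by (\ref{2.3}) it does not meet
$G$. Since $\delta=o(1/(\varepsilon N))$, the last bound is at most
\[
C\ell^{23}\iint_{\sigma^{-1}(J')\times G}
\frac{d\theta\,d\phi}{|e^{i\theta}-e^{i\phi}|^2}.
\]
In the coordinates $s=\sigma(\theta)$ and $t=\sigma(\phi)$, this M\"obius
invariant measure has density $1/(4\sinh^2\frac{s-t}2)$ or
$1/(4\cosh^2\frac{s-t}2)$. By (\ref{2.3}), $t$ is at distance at least
$200\log\ell-C$ from $J'$. So the integral is $O(\varepsilon)$, and
$b_\Theta(z)=b_{\Theta_0}(z)+o(1)$.

Given $n_1$, the cardinalities of $X$ and $Y$ determine the number of points in
each gap. We can therefore choose $Z_0$ to depend on these cardinalities alone.
Let $z_0$ be the maximiser over $\V\oplus\V$ of
$b_{\Theta_0}(z)-\frac\beta4\|v_z\|_*^2$, and put $z_0=0$ if there is no
admissible $Z_0$. Completing the square gives (\ref{4.3}).
\end{proof}

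\subsection{A swap operator}
Let $\B=\{g\in\V:|g|<\ell^{10}\}$, with volume $|\B|$, and define
\[
\Xi(X,g;Y,h;Z)=|\B|^{-1}\mathbf 1_\B(g)\mathbf 1_\B(h)\,\Phi_\Theta(g,h).
\]

\begin{proposition}\label{P4.3}
For any function $t(X,Y)\in\V$ that is continuous almost everywhere,
\begin{equation}\label{4.5}
\|\rho^{T_B}\|_1\ge\int\Big(\int_\V\Xi(X,g;Y,g+t;Z)\,dg\Big)^2d\Theta.
\end{equation}
\end{proposition}

\begin{proof}
The map
\[
\psi(X)\mapsto|\B|^{-1/2}\mathbf 1_\B(g)\,\psi(T_{(g,0)}X)
\prod_{x\in X}T_{(g,0)}'(x)^{1/2}
\]
is an isometry $V_A$ from $L^2(\Gamma_A)$ to $L^2(\Gamma_A\times\V)$. Define
$V_B$ similarly. Then $\Xi=(V_A\otimes V_B\otimes1)\Psi$. Since the isometries
are real, the operator $P=(V_A\otimes V_B)\rho^{T_B}(V_A\otimes V_B)^*$ has the
kernel
\[
P(X,g,Y,h;X',g',Y',h')=\int\Xi(X,g;Y',h';Z)\,\Xi(X',g';Y,h;Z)\,dZ.
\]
Compose $P$ with the unitary operator given by the measure preserving involution
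\[
\iota(X,g,Y,h)=(X,h-t,Y,g+t).
\]
The result has trace norm $\|\rho^{T_B}\|_1$ and the nonnegative kernel
$k(p,p')=P(p;\iota p')$. The right-hand side of (\ref{4.5}) is $\int k(p,p)\,dp$.

To compare this integral with the trace norm, list each configuration in
increasing order, so that $p$ ranges over a union of open subsets of Euclidean
spaces. For almost every $p$, the map $\iota$ is continuous at $p$, and for each
$Z$ the two factors $\Xi$ are continuous at the corresponding arguments. By
Fatou's lemma, $k$ is then lower semicontinuous at $(p,p)$. The normalised
indicators of the dyadic cubes $\Delta$ of side $2^{-n}$ contained in the domain
are orthonormal. Hence
\[
\|\rho^{T_B}\|_1\ge\sum_\Delta\frac1{|\Delta|}\iint_{\Delta\times\Delta}k.
\]
Let $n\to\infty$ and apply Fatou's lemma again.
\end{proof}

\begin{proposition}\label{P4.4}
We have $\mathcal E\ge\Lambda/4-C\log\ell$.
\end{proposition}

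\begin{proof}
Regard $\Xi^2$ as a PDF for $(\Theta,z)$. Under it $z$ is uniform on
$\B\times\B$, and $T_z\Theta$ has the PDF (\ref{1.1}). Fix an orthonormal basis
of $\V\oplus\V$. Each of the following events has probability $1-o(1)$.
\begin{enumerate}
\item[(a)] $\D(T_z\Theta)\le\ell^2$. This follows from (\ref{2.8}).
\item[(b)] $|g|,|h|\le\ell^{10}-\ell^6$. This fails with probability at most
$2m\ell^{-4}$.
\item[(c)] $\Phi_\Theta(z\pm\zeta)^2\le N\Phi_\Theta(z)^2$ for every basis vector
$\zeta$. Each ratio $\Phi_\Theta(z\pm\zeta)^2/\Phi_\Theta(z)^2$ has mean at most
$1$, so this fails with probability at most $4m/N$.
\end{enumerate}
On (a) we have $\D(\Theta)\le\ell^{12}$ by (\ref{4.2}), and the number of points
in $G_1$ takes at most $2\ell^2+1$ values. Choose a value $n_1$ that occurs
together with (a)--(c) with probability at least $c\ell^{-2}$. Let
$z_0=(g_0,h_0)$ be the corresponding function of Proposition \ref{P4.2}.

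On this event, (c), (\ref{4.3}) and (\ref{4.1}) show that
$|\langle v_\zeta,v_{z-z_0}\rangle_*|\le C\ell^2$ for each of the $2m$ basis
vectors. The lower bound in (\ref{4.1}) then gives $|z-z_0|\le C\ell^5$. Let
$\mathcal G$ be the set of $\Theta$ that satisfy the hypotheses of Proposition
\ref{P4.2} and have $|g_0|,|h_0|\le\ell^{10}-\ell^6/2$. By (b), $\mathcal G$ has
probability at least $c\ell^{-2}$.

Put $\mathcal I_\pm=\int_\V e^{-\beta q_\pm(g)/8}dg$, so that
$\mathcal I_+/\mathcal I_-=\mathcal R$. By (\ref{2.6}),
\[
\|v_{(g,h)}\|_*^2=\frac12q_+\Big(\frac{g+h}{\sqrt2}\Big)
+\frac12q_-\Big(\frac{g-h}{\sqrt2}\Big).
\]
For $\Theta\in\mathcal G$, (\ref{4.3}) therefore gives
\[
\iint\Xi^2\,dg\,dh\le C|\B|^{-2}\lambda(\Theta)^2\,\mathcal I_+\mathcal I_-.
\]
With $t=h_0-g_0$ it also gives
\[
\int\Xi(X,g;Y,g+t;Z)\,dg
\ge\frac{c\lambda(\Theta)}{|\B|}\int_{|g|<\ell^6/2}e^{-\beta q_+(g)/8}dg
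\ge\frac{c\lambda(\Theta)}{2|\B|}\,\mathcal I_+.
\]
The last step is Markov's inequality, as $|g|^2$ has mean at most $C\ell^4$ under
the Gaussian weight. Substituting in (\ref{4.5}),
\[
\|\rho^{T_B}\|_1\ge c\,\mathcal R\int_{\mathcal G}\iint\Xi^2\,dg\,dh\,d\Theta
\ge c\,\ell^{-2}\mathcal R.
\]
Proposition \ref{P4.1} and (\ref{2.5}) complete the proof.
\end{proof}

Propositions \ref{P3.3} and \ref{P4.4} together give Theorem \ref{T1}.

\section{Discussion}\label{S5}
Both bounds reduce to the integral (\ref{2.7}). In the strip, a displacement of
frequency $\omega$ has stiffness proportional to $\beta\omega\tanh(\pi\omega/2)$
if it is the same on the two sides, and to $\beta\omega\coth(\pi\omega/2)$ if it
is opposite. Only the ratio of the two enters the negativity. This is why the
coefficient $1/4$ does not depend on $\beta$, although the variance of every
smooth linear statistic does.

The proof also shows that (\ref{3.1}) is sharp at leading order. The quantity
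$\tn\Psi^2$ is the mean of $e^{\mathcal E}$ over the pure states left on
$A\cup B$ by measuring the positions of all the particles in $G$. By Propositions
\ref{P3.3} and \ref{P4.4}, its logarithm satisfies the same two bounds as
$\mathcal E$. Entanglement after such a measurement was studied in conformal
field theory by Rajabpour \cite{Ra15}.

Theorem \ref{T1} concerns the logarithmic terms only. It does not give the
constant term in (\ref{1.3}), nor the limit of $\mathcal E$ at a fixed cross
ratio $y<1$, which is expected to depend on $\beta$. Also, the error is measured
in terms of $N$. The theorem therefore gives the leading asymptotics whenever
$\Lambda/(\log\log N)^3\to\infty$, but it does not cover the order of limits in
which $N\to\infty$ with $Na$ and $Nb$ held fixed. That would need local versions
of the two estimates in (\ref{2.8}).

\end{document}
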